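\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\La}{\mathcal{L}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\Ms}{\mathsf{M}}
\newcommand{\ms}{\mathsf{m}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theorem}{Theorem}

\begin{document}

\begin{center}
\textbf{\Large The Complete Interactions of a\\[2mm] Higher-Derivative Higgs Doublet}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In this paper, we find the interactions that a Higgs doublet with a higher-derivative kinetic term must have when the gauge bosons are those of the Standard Model. Such kinetic terms are used to implement the fakeon hypothesis. We allow any polynomial of degree $N\geq2$ in the covariant d'Alembertian. The interactions obtained by minimal coupling turn out to be incomplete, since two combinations of pole masses diverge at one loop. We show that four new couplings (three if $N=2$) make the theory renormalizable to all orders, and that this completion is minimal. The same couplings suffice if the quarks and leptons also have higher derivatives. At every order, the gauge beta functions are independent of the Yukawa couplings and the CKM matrix does not run. We compute the one-loop beta functions for all $N$, and we sum the Higgs--gauge interactions of the four-derivative model in closed form.
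\end{abstract}

\section{Introduction}

In the Standard Model, a finite list of interactions absorbs all the ultraviolet divergences. Of any extension, one can ask whether it has such a list and what the list is. We answer this question for extensions that keep the gauge group and the Poincar\'e group but add higher derivatives to the kinetic term of the Higgs doublet.

Higher derivatives give the propagator extra poles, some of which are complex or have negative residues. Lee and Wick proposed to exclude them from the asymptotic states \cite{LW}. The fakeon prescription is a more recent way of doing so \cite{AP,A18}, and it has been suggested that it could apply to the Higgs boson itself \cite{AH}. The scalar sectors studied in this context are of three kinds.

In the first kind, the gauge fields also have higher derivatives. This is the case of the Lee--Wick Standard Model \cite{GOW} and of its six-derivative version \cite{CL}. The gauge propagators then fall at least as $1/p^4$, which removes most divergences. The one-loop running of the four-derivative theory was found in \cite{GO,EG}. Chivukula, Farzinnia, Foadi and Simmons explained the stability of the abelian four-derivative theory by softly broken $SO(1,1)$ symmetries, under which the couplings transform as spurions \cite{CFFS}.

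In the second kind, there are no gauge fields \cite{JKL,Holdom}. One such theory, with a single real scalar, was recently embedded in a two-derivative $O(1,1)$ model. Its beta function then follows from that of the $O(2)$ model \cite{BT,ABHT}.

In the third kind, only the Higgs doublet is modified and the gauge bosons are ordinary \cite{CRS,Brivio,Lubo}. Brivio et al.\ studied the operator $|D^2\Phi|^2$ at tree level, and suggested that the Standard Model with this addition can be treated as complete in the ultraviolet \cite{Brivio}. Lubo et al.\ arrived at the same operator from the fakeon hypothesis and expanded it into 24 terms \cite{Lubo}. Their main result is that each new interaction is a factor of degree at most four in the gauge bosons times a factor quadratic in the Higgs field.

To our knowledge, the renormalization of this third kind of model has not been worked out. Direct power counting is discouraging. With $2N$ derivatives in its kinetic term, the doublet has ultraviolet dimension $2-N\leq0$, so infinitely many counterterms are allowed. We show that the list of \cite{Lubo} is not closed under radiative corrections, and we give its smallest closed extension, for every $N$ and to all loop orders. Our method builds on the spurion idea of \cite{CFFS} and on the observation, used in \cite{ABHT}, that counterterms are insensitive to the signature of the kinetic matrix.

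The plan is the following. Section \ref{s2} rewrites a higher-derivative field as $N$ ordinary ones. Section \ref{s3} presents the complete Higgs Lagrangian, states the main theorem and displays the four-derivative interactions explicitly. Section \ref{s4} is more formal. It proves the theorem and derives exact properties of the running. Section \ref{s5} shows that the new couplings are necessary. The one-loop computation and the mass matrices are placed in two appendices.

Our results are statements of perturbation theory about ultraviolet divergences. They do not depend on which poles are declared to be fakeons, and we do not examine the physical consistency of that prescription.

\section{The Fakeon Hypothesis and Higher Derivatives}
\label{s2}

Consider the Lagrangian
\begin{equation}
\La=\Phi^\dagger K(\Op)\,\Phi,\qquad K(s)=\sum_{j=0}^{N}k_js^j,\qquad k_N\neq0,\quad N\geq2,
\label{HD}
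\end{equation}
where the $k_j$ are real and $\Op$ is a formally self-adjoint differential operator. We use the metric $(+,-,-,-)$ and drop total derivatives. With $\Op=-D^2$, the Standard Model corresponds to $K=k_0+s$. The term $\xi(D_\mu\Phi)^\dagger D^\mu D^2\Phi$ of \cite{Lubo} equals $-\xi|D^2\Phi|^2$, so that model corresponds to
\begin{equation}
K(s)=k_0+s-\frac{s^2}{M^2},\qquad \xi=\frac1{M^2}.
\label{K2}
\end{equation}
A theory with fakeons has the same counterterms as its Euclidean version \cite{A18}. It is therefore enough to study ordinary Feynman integrals, which we define by dimensional regularization.

It is well known that \eqref{HD} can be traded for $N$ fields with lower derivatives \cite{UJ}. We need a version that is exact in $\Op$ and does not require the roots of $K$. Set $k_j=0$ for $j>N$, and define two real symmetric matrices with indices $0,\dots,N-1$:
\begin{equation}
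\eta_{ij}=k_{i+j+1};\qquad
\Ms_{00}=-k_0,\quad \Ms_{0j}=\Ms_{j0}=0,\quad \Ms_{ij}=k_{i+j}\quad(i,j\geq1).
\end{equation}
The first is the B\'ezout matrix of $K$ and $1$. It is invertible, since it has $k_N$ on the antidiagonal and zeros below. We also need the vectors
\begin{equation}
n=(1,0,\dots,0)^T,\qquad r=(0,1,0,\dots,0)^T,\qquad u(s)=(1,s,\dots,s^{N-1})^T.
\end{equation}
They satisfy
\begin{equation}
(s\eta-\Ms)\,u(s)=K(s)\,n.
\label{key}
\end{equation}
Indeed, row $0$ gives $\sum_{j\geq0}k_{j+1}s^{j+1}+k_0$, and row $i\geq1$ gives $\sum_{j\geq0}k_{i+j+1}s^{j+1}-\sum_{j\geq1}k_{i+j}s^j=0$.

Now take $N$ copies $H_0,\dots,H_{N-1}$ of the field, with $H_0=\Phi$, and write $H_j=\Op^j\Phi+\chi_j$ for $j\geq1$. By \eqref{key}, the mixed terms cancel and
\begin{equation}
H^\dagger(\eta\,\Op-\Ms)H=\Phi^\dagger K(\Op)\Phi+\chi^\dagger B(\Op)\chi,\qquad B_{ij}(s)=k_{i+j+1}s-k_{i+j},
\label{equiv}
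\end{equation}
where $1\leq i,j\leq N-1$. The entry $B_{ij}$ vanishes for $i+j>N$ and equals $-k_N$ for $i+j=N$. Hence $\det B$ is a nonzero constant, $B^{-1}$ is a polynomial in $s$, and $(B^{-1})_{ij}=0$ for $i+j<N$. The $\chi$ propagators are polynomials, so $\chi$ loops vanish. The left side of \eqref{equiv} is thus equivalent to \eqref{HD} to all orders. The same algebra gives
\begin{equation}
\det(s\eta-\Ms)=K(s)\det B,\qquad n^T(s\eta-\Ms)^{-1}n=\frac1{K(s)}.
\label{prop}
\end{equation}

The last column of $\eta$ is $k_Nn$, so $\eta^{-1}n=(0,\dots,0,1/k_N)^T$. Since $N\geq2$, we obtain
\begin{equation}
n^T\eta^{-1}n=0,\qquad \Ms\eta^{-1}n=r.
\label{null}
\end{equation}
The first equation says that $\Phi=n^TH$ is a null combination of the copies. It is the source of all the cancellations below. We will also use the two numbers
\begin{equation}
t_1=\tr(\eta^{-1}\Ms)=-\frac{k_{N-1}}{k_N},\qquad
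t_2=n^T\eta^{-1}\Ms\eta^{-1}n=\frac{\delta_{N2}}{k_N}=-(B^{-1})_{11}.
\label{t12}
\end{equation}

\section{The Higgs Doublet and Its Complete Interactions}
\label{s3}

Let $\Phi$ be the Higgs doublet, with $D_\mu=\partial_\mu-\frac i2g\vec A_\mu\cdot\vec\tau-\frac i2g'B_\mu$. The gauge and fermion kinetic terms are those of the Standard Model, and so are the Yukawa terms
\begin{equation}
\La_Y=-\bar q_LY_u\tilde\Phi\,u_R-\bar q_LY_d\Phi\,d_R-\bar\ell_LY_e\Phi\,e_R+h.c.
\end{equation}
Put $I_0=\Phi^\dagger\Phi$ and $\vec I=\Phi^\dagger\vec\tau\,\Phi$, so that $\vec I^{\,2}=I_0^2$. We introduce a real singlet $\sigma$ and a real triplet $\vec\pi$, without kinetic terms, and four real couplings $a,b,c,d$. The complete Higgs Lagrangian is
\begin{equation}
\boxed{\begin{aligned}
\La_\Phi&=\Phi^\dagger K(-D^2-\Sigma)\,\Phi+\frac a2\sigma^2+\frac b2\vec\pi^{\,2}-\lambda I_0^2,\\
\Sigma&=a\sigma+cI_0+(b\vec\pi+d\vec I\,)\cdot\vec\tau .
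\end{aligned}}
\label{main}
\end{equation}
We call the case $a=b=c=d=0$ the \emph{minimally coupled} model. For the polynomial \eqref{K2}, it is the model of \cite{Brivio,Lubo}.

\begin{theorem}\label{T1}
Let $K$ be any real polynomial of degree $N\geq2$.
\begin{enumerate}
\item The Standard Model with the Higgs Lagrangian \eqref{main} is renormalizable to all orders. The Green functions of $\Phi$, the gauge bosons and the fermions are made finite by multiplicative renormalizations of these fields and by redefinitions of $g_s,g,g',Y_f,a,b,c,d,\lambda$ and $K$. The bare polynomial has the form
\begin{equation}
K_B(s)=\alpha^{-1}K(\alpha s+\beta)+\ell_1s+\ell_0 .
\label{KB}
\end{equation}
\item The same holds if any of the chiral fermion multiplets $\psi$ has a kinetic term $\bar\psi F_\psi(i\gamma^\mu D_\mu)\psi$, with $F_\psi$ a real odd polynomial. Its bare form is $\alpha_\psi^{-1}F_\psi(\alpha_\psi s)$.
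\end{enumerate}
\end{theorem}

Thus the number of independent counterterms does not grow with the number of derivatives. The proof is given in Section \ref{s4}. It uses the two-derivative form of \eqref{main}, which we now derive. Apply \eqref{equiv} with $\Op=-D^2-\Sigma$, and define
\begin{equation}
J_0=\eta_{ij}H_i^\dagger H_j,\qquad \vec J=\eta_{ij}H_i^\dagger\vec\tau H_j .
\end{equation}
The matrix $\Sigma$ now appears linearly. The Gaussian integrals over $\sigma$ and $\vec\pi$ set $\sigma=J_0$ and $\vec\pi=\vec J$, and give
\begin{align}
\La_\Phi&=\eta_{ij}(D_\mu H_i)^\dagger D^\mu H_j-H^\dagger\Ms H-V_4,\label{two}\\
V_4&=\frac a2J_0^2+\frac b2\vec J^{\,2}+c\,J_0I_0+d\,\vec J\cdot\vec I+\lambda I_0^2 .\label{V4}
\end{align}
A general potential for $N$ doublets has $N^2(N^2+1)/2$ quartic couplings. The content of the theorem is that only the five in \eqref{V4} are ever needed.

Let us write the interactions explicitly for the four-derivative polynomial \eqref{K2}. Completing a square, we have
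\begin{equation}
\Phi^\dagger K(-D^2-\Sigma)\Phi=-\frac1{M^2}\Big|\Big(D^2+\Sigma+\frac{M^2}2\Big)\Phi\Big|^2+\Big(\frac{M^2}4+k_0\Big)I_0 .
\label{square}
\end{equation}
In the unitary gauge, $\Phi=(0,\varphi/\sqrt2)^T$, where $\varphi=w+h$ is the Higgs field plus its expectation value $w$. Applying $D_\mu$ twice gives $D^2\Phi=\big(\mathcal C,\,(\mathcal S+i\mathcal P)/\sqrt2\big)^T$, with $g_Z=g/\cos\theta_W$ and
\begin{equation}
\begin{gathered}
\mathcal S=\Box\varphi-\Big(\frac{g^2}2W^+_\mu W^{-\mu}+\frac{g_Z^2}4Z_\mu Z^\mu\Big)\varphi,\\
\mathcal P=\frac{g_Z}{2\varphi}\,\partial^\mu(\varphi^2Z_\mu),\qquad
\mathcal C=-\frac{ig}{2\varphi}\,(\partial^\mu-ig'B^\mu)(\varphi^2W^+_\mu).
\end{gathered}
\end{equation}
In the same gauge,
\begin{equation}
\Sigma\Phi=\frac{\varphi}{\sqrt2}\Big(b(\pi_1-i\pi_2),\ a\sigma-b\pi_3+\frac{c+d}2\varphi^2\Big)^T .
\end{equation}
Expression \eqref{square} is quadratic in $\sigma$ and $\vec\pi$. Eliminating them yields
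\begin{equation}
\begin{split}
\La_\Phi={}&-\frac{\big[\mathcal S+\frac12M^2\varphi+\frac12(c+d)\varphi^3\big]^2}{2\,[M^2-(a+b)\varphi^2]}
-\frac{|\mathcal C|^2}{M^2-b\varphi^2}-\frac{\mathcal P^2}{2M^2}\\
&+\Big(\frac{M^2}8+\frac{k_0}2\Big)\varphi^2-\frac\lambda4\varphi^4 .
\end{split}
\label{rational}
\end{equation}
Only three new couplings appear, namely $a$, $b$ and $c+d$. When they vanish, \eqref{rational} is the Standard Model Lagrangian plus $-(\frac12\mathcal S^2+\frac12\mathcal P^2+|\mathcal C|^2)/M^2$, which is the operator expanded in \cite{Lubo}.

In the complete theory, each interaction is still a factor of degree at most four in the gauge bosons times a Higgs factor. The Higgs factor, however, is now rational rather than quadratic. The expansion of the two denominators produces infinitely many vertices, all fixed by the three new couplings. Without gauge fields and for $M,k_0,\lambda,c+d\to0$, one is left with a multiple of $(\Box\varphi/\varphi)^2$, which is the theory of \cite{BT}.

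\section{Counterterms to All Orders}
\label{s4}

We rely on the standard renormalization theorem for gauge theories \cite{ren}, in the following form. Take an anomaly-free gauge theory whose Lagrangian contains operators of dimension at most four, in the Landau gauge and with minimal subtraction. It is made finite by renormalizing the gauge fields, the ghosts and the gauge couplings, and by adding gauge-invariant counterterms of dimension at most four for the matter fields. The counterterms are polynomials in the masses, and those of the symmetric phase also renormalize the broken phase.

This theorem applies to \eqref{two}. Every counterterm is a polynomial in $\eta$ and $\eta^{-1}$, so the identities that hold for positive $\eta$ hold for every invertible Hermitian $\eta$. The finite counterterms required by a non-anticommuting $\gamma_5$ come from the same graphs and carry the same index factors as those found below. We regard them as part of the regularization.

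\subsection{The index lines}

We treat $\Ms$ as a vertex, and the five terms of $V_4$ as distinct vertices. The Feynman rules depend on the copy index of $H_i$ in a simple way:
\begin{itemize}
\item a scalar propagator carries $\eta^{-1}$ and a mass vertex carries $\Ms$;
\item a gauge vertex, and each factor $J_0$ or $\vec J$, carries $\eta$;
\item a Yukawa vertex carries one $n$, and each factor $I_0$ or $\vec I$ carries two.
\end{itemize}
Following the copy index through a graph decomposes it into lines, oriented by the flow of hypercharge. A line is either closed, or it ends on external legs and on vectors $n$. Along a line, the matrices $\eta$ and $\eta^{-1}$ cancel in pairs. By \eqref{null} and \eqref{t12}, the factor of a line is the following.
\begin{center}
\begin{tabular}{l|cc}
Line & no mass vertex & one mass vertex\\ \hline
closed & $N$ & $t_1$\\
from an external leg to an external leg & $\eta$ & $\Ms$\\
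from an external leg to $n$ & $n$ & $r$\\
from $n$ to $n$ & $0$ & $t_2$
\end{tabular}
\end{center}

The index factor of a graph is the product of the factors of its lines. The counterterm of a subgraph has the index factor of that subgraph, so the subtraction of subdivergences leaves this product unchanged. The counterterm of any graph is therefore its index factor times a quantity independent of $\eta$, $\Ms$ and $n$.

By dimensional analysis, the mass vertex contributes only to the scalar mass counterterm, and it does so exactly once (we ignore the vacuum energy). For all other counterterms, the zero in the table gives the following rule.

\medskip
\noindent\textbf{Rule.} \emph{A graph contributes to a dimensionless counterterm only if each of its vectors $n$ is joined by a line to an external scalar leg.}

\subsection{Proof of the first part of Theorem \ref{T1}}

We go through the possible counterterms.
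\begin{enumerate}
\item \textbf{No external scalar.} By the rule, the graph contains no $n$, hence no Yukawa vertex. The counterterms are the usual gauge ones and fermion kinetic terms that are the same for all generations.

\item \textbf{Yukawa terms.} There is one external scalar, so the graph contains exactly one $n$. It belongs to a Yukawa vertex, because the other vertices carry an even number of them. Gauge vertices do not change the fermion multiplet, so this vertex lies on the open fermion line. The counterterm is a number times the corresponding term of $\La_Y$.

\item \textbf{Quartic terms.} There are two legs $H$ and two legs $H^\dagger$. The index factor is $P_{ij}Q_{kl}$ with $P,Q\in\{\eta,nn^T\}$. By $SU(2)$ invariance, the doublet indices are contracted with $1\otimes1$ or with $\vec\tau\otimes\vec\tau$. Since $\vec I^{\,2}=I_0^2$, this gives the five operators of \eqref{V4}.

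\item \textbf{Scalar kinetic term.} The two legs are either joined to each other, which gives $\eta$, or each is joined to an $n$, which gives $nn^T$.

\item \textbf{Scalar mass term.} If the mass vertex lies on a line that reaches an external leg, we get $\Ms$, $rn^T$ or $nr^T$. Otherwise we get $t_1$ or $t_2$ times $\eta$ or $nn^T$.
\end{enumerate}

We rescale all the $H_j$ by a common factor, so that the coefficient of $\eta$ in the kinetic term is one. This is a multiplicative renormalization of $\Phi$. The bare scalar Lagrangian is then
\begin{equation}
H^\dagger\Big[(\eta+z_1nn^T)(-D^2)-z_2\Ms-z_3\eta-z_4rn^T-\bar z_4nr^T-z_5nn^T\Big]H-V_4',
\label{bare}
\end{equation}
where $V_4'$ has the form \eqref{V4}. Hermiticity makes all coefficients real, except possibly $z_4$.

It remains to bring \eqref{bare} back to the form \eqref{main}. The bilinears built from the bare kinetic matrix are $J_0+z_1I_0$ and $\vec J+z_1\vec I$. Written in terms of them, $V_4'$ again has the form \eqref{V4}, and its coefficients define $a_B,b_B,c_B,d_B,\lambda_B$. We can therefore reintroduce $\sigma$ and $\vec\pi$, which replaces $-D^2$ by $\Op_B=-D^2-\Sigma_B$ in \eqref{bare}.

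Put $\alpha=1/z_2$, $\beta=-z_3/z_2$ and $\Op'=\alpha\Op_B+\beta$. The first term of \eqref{bare} becomes
\begin{equation}
\alpha^{-1}H^\dagger(\eta\,\Op'-\Ms)H+z_1\Phi^\dagger\Op_B\Phi-z_4H_1^\dagger\Phi-\bar z_4\Phi^\dagger H_1-z_5\Phi^\dagger\Phi .
\end{equation}
We substitute $H_j=\Op'^{\,j}\Phi+\chi_j$ and use \eqref{equiv}. Only $\chi_1$ has a source, so the integral over $\chi$ adds $-\alpha|z_4|^2\Phi^\dagger(B^{-1})_{11}\Phi$, and $(B^{-1})_{11}=-t_2$ is a constant. The result is $\Phi^\dagger K_B(\Op_B)\Phi$, with
\begin{equation}
K_B(s)=\alpha^{-1}K(\alpha s+\beta)+z_1s-(z_4+\bar z_4)(\alpha s+\beta)-z_5+\alpha|z_4|^2t_2 .
\end{equation}
This has the form \eqref{KB}, and the first part of the theorem is proved.

\subsection{Higher derivatives for the quarks and leptons}

We now prove the second part. Higher-derivative fermions can also be reduced to first order \cite{Vil}. Here we simply apply \eqref{equiv} with $\Op=i\gamma^\mu D_\mu$ and with $F_\psi$ in place of $K$, and we regularize the theory in the resulting first-order form. The copy $\psi_j$ has the chirality of $\psi$ for even $j$ and the opposite one for odd $j$.

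Since $F_\psi$ is odd, $\eta_\psi$ connects copies of equal parity and $\Ms_\psi$ connects copies of opposite parity, as chirality requires. There is one more even copy than there are odd ones, so the anomalies still cancel. The Yukawa terms involve only $\psi_0=\psi$.

The scalar index lines are not affected, and the rule remains valid. The new mass vertices have dimension one. By gauge invariance, they contribute only to fermion mass terms (once) and to the scalar mass term (twice).

A counterterm bilinear in the fermions has no external scalar and no scalar mass vertex, so its graph has no Yukawa vertex. The fermion index thus passes through the graph and gives the even or odd block of $\eta_\psi$, or else $\Ms_\psi$. A single fermion mass vertex on a closed loop gives zero by chirality. Rescaling the even and the odd copies separately, and rephasing the odd ones if necessary, we restore $\eta_\psi$ and are left with $\Ms_\psi/\alpha_\psi$. By \eqref{equiv}, this is the polynomial $\alpha_\psi^{-1}F_\psi(\alpha_\psi s)$.

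A Yukawa counterterm still contains exactly one Yukawa vertex. The two fermion lines that leave it run to the external legs and project them on $\psi_0$. The counterterm is again proportional to the tree-level term.

Finally, closed fermion loops supply only index-free factors to the scalar counterterms. A graph with two fermion mass vertices has no scalar mass vertex, so it contributes to $z_3$ or $z_5$. The form \eqref{bare} is unchanged, which completes the proof.

\subsection{Exact properties of the running}

Give each coupling a weight, equal to the number of vectors $n$ at its vertex:
\begin{equation}
g_s,\,g,\,g',\,a,\,b:\ 0,\qquad Y_f:\ 1,\qquad c,\,d:\ 2,\qquad \lambda:\ 4 .
\end{equation}
By the rule, the coefficient of a dimensionless counterterm has the same total weight as the operator it multiplies. In particular, the rescalings of $\Phi$ and of the fermions have weight $0$, and $z_1$ has weight $2$. Each bare coupling, and hence each beta function, is then homogeneous with the weight of that coupling. Together with item 2 above, this proves the following.

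\begin{theorem}\label{T2}
To all orders in minimal subtraction:
\begin{enumerate}
\item The beta functions of $g_s,g,g',a,b$ depend on no other couplings.
\item Each Yukawa matrix obeys $\mu\,dY_f/d\mu=\gamma_fY_f$, where $\gamma_f$ is a number that depends only on those five couplings.
\item The beta functions of $c,d$ are independent of $\lambda$, and are linear in $c,d$ with an inhomogeneous term quadratic in the $Y_f$. That of $\lambda$ is linear in $\lambda$, with an inhomogeneous term.
\end{enumerate}
\end{theorem}

The CKM matrix, and ratios such as $y_c/y_t$ or $y_\mu/y_\tau$, are therefore renormalization group invariants. Moreover, at any loop order, $Y_f$, then $(c,d)$, then $\lambda$ solve linear differential equations. They cannot reach a Landau pole while $g_s,g,g',a,b$ remain finite. A related softening was found at one loop in \cite{EG}, for the model in which all fields have higher derivatives. As usual, minimal subtraction describes the physical running at energies above the masses of all the poles.

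\section{Beta Functions and Mass Sum Rules}
\label{s5}

In this section the fermions have their ordinary kinetic terms. We write $\beta_x=16\pi^2\mu\,dx/d\mu$ and
\begin{equation}
\begin{gathered}
G=\tfrac34(3g^2+g'^2),\qquad T=\tr\big(3Y_u^\dagger Y_u+3Y_d^\dagger Y_d+Y_e^\dagger Y_e\big),\\
T_4=\tr\big[3(Y_u^\dagger Y_u)^2+3(Y_d^\dagger Y_d)^2+(Y_e^\dagger Y_e)^2\big].
\end{gathered}
\end{equation}
The one-loop beta functions of the Higgs sector, derived in Appendix \ref{AppA}, are
\begin{align}
\beta_a&=(4N+8)a^2+12ab+12b^2-4Ga+\tfrac34(3g^4+g'^4),\label{ba}\\
\beta_b&=(4N-4)b^2+12ab-4Gb+\tfrac32g^2g'^2,\label{bb}\\
\beta_c&=(4N+16)ac+12(ad+bc)+24bd-4Gc+2Ta,\label{bc}\\
\beta_d&=(4N-8)bd+12(ad+bc)-4Gd+2Tb,\label{bd}\\
\beta_\lambda&=(12a+20b-4G)\lambda+(2N+8)(c^2+d^2)+24cd+2T(c+d)-2T_4,\label{bl}\\
\beta_{K(s)}&=2(a+3b-G)(K-sK')-4(at_1+ct_2)K'\nonumber\\
&\quad-2(T+2c+6d)\,s-4ct_1-12\lambda t_2 .\label{bK}
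\end{align}
The remaining ones follow from those of the Standard Model \cite{MV} by counting $N$ doublets and, according to Theorem \ref{T2}, dropping the terms cubic in the Yukawa matrices:
\begin{equation}
\begin{gathered}
\beta_{g_s}=-7g_s^3,\qquad \beta_g=\tfrac{N-20}6\,g^3,\qquad \beta_{g'}=\tfrac{N+40}6\,g'^3,\\
\beta_{Y_u}=-\big(8g_s^2+\tfrac94g^2+\tfrac{17}{12}g'^2\big)Y_u,\qquad
\beta_{Y_d}=-\big(8g_s^2+\tfrac94g^2+\tfrac{5}{12}g'^2\big)Y_d,\\
\beta_{Y_e}=-\big(\tfrac94g^2+\tfrac{15}4g'^2\big)Y_e .
\end{gathered}
\end{equation}

The new couplings can be seen in the spectrum. Take a vacuum that preserves the electric charge, and put $v^2=2\langle J_0\rangle$ and $w^2=2\langle I_0\rangle$. The $W$ mass is $gv/2$, so $v\simeq246$ GeV. There are $N$ CP-even poles, $N-1$ CP-odd poles and $N-1$ pairs of charged poles, besides the Goldstone bosons. Appendix \ref{AppB} shows that, at tree level and for any $K$,
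\begin{align}
\Delta_1&\equiv\sum m^2_{\rm even}-\sum m^2_{\rm odd}=(a+b)\,v^2+2(c+d)\,w^2,\label{D1}\\
\Delta_2&\equiv\sum m^2_{+}-\sum m^2_{\rm odd}=-(N-1)\,b\,v^2-(N-2)\,d\,w^2 .\label{D2}
\end{align}
For $N=2$ and minimal coupling, these are the known relations $m_h^2+m_H^2=m_A^2=m_+^2$ of the Lee--Wick Higgs sector \cite{GOW,CRS}.

\begin{theorem}\label{T3}
Let $N\geq2$.
\begin{enumerate}
\item The minimally coupled model is not renormalizable. Its pole masses obey $\Delta_1=\Delta_2=0$ at tree level, and both combinations diverge at one loop.
\item Let $\mathcal V$ be a linear space of quartic potentials for the $H_j$ that contains $I_0^2$ and is preserved by the one-loop flow for all gauge and Yukawa couplings. Then $\mathcal V$ contains all the potentials \eqref{V4}. These form a space of dimension five for $N\geq3$, and four for $N=2$.
\end{enumerate}
\end{theorem}

\begin{proof}
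For the first part, consider the complete theory at $a=b=c=d=0$. Its one-loop pole masses are finite by Theorem \ref{T1}. The counterterm contribution to $\Delta_1$ and $\Delta_2$ is the first variation of \eqref{D1} and \eqref{D2}. At this point the variation involves only the counterterms of $a,b,c,d$. By \eqref{ba}--\eqref{bd}, those of $c$ and $d$ vanish, while those of $a$ and $b$ do not.

The loop graphs alone are therefore divergent. Denoting the ultraviolet logarithm by $\ln\Lambda$, their divergent parts are
\begin{equation}
\Delta_1=-\frac{3v^2}{64\pi^2}\,(3g^4+2g^2g'^2+g'^4)\ln\Lambda,\qquad
\Delta_2=\frac{3(N-1)v^2}{32\pi^2}\,g^2g'^2\ln\Lambda .
\end{equation}
No counterterm of the minimally coupled model contributes to these quantities. Local field redefinitions cannot help either, because they do not move the poles.

For the second part, evaluate the flow at $V_4=0$ and $Y_f=0$. It gives $\frac38(3g^4+g'^4)J_0^2+\frac34g^2g'^2\vec J^{\,2}$. This must lie in $\mathcal V$ for all $g,g'$, so $J_0^2$ and $\vec J^{\,2}$ both do. Next evaluate the flow at $V_4=\frac a2J_0^2+\frac b2\vec J^{\,2}$, with and without Yukawa couplings. The difference is $2T(aJ_0I_0+b\vec J\cdot\vec I\,)-2T_4I_0^2$. Hence $J_0I_0$ and $\vec J\cdot\vec I$ also lie in $\mathcal V$.

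To count dimensions, let the upper component of $\Phi$ vanish, so that $\vec J\cdot\vec I=-J_3I_0$. The field $H_{N-1}$ enters $J_0$ and $\vec J$ only together with $\Phi$. Varying it changes $J_1$, $J_2$ and $J_0-J_3$ at will, and leaves $J_0+J_3$ fixed. The latter is a quadratic form in the upper components of $H_1,\dots,H_{N-2}$. For $N\geq3$ this form is nonzero, since $\eta_{1,N-2}=k_N$, and the five operators are independent. For $N=2$ it vanishes, and the only relation is $\vec J\cdot\vec I=J_0I_0$.
\end{proof}

\section{Conclusion}

In this work, we studied a Higgs doublet with an arbitrary polynomial kinetic term, coupled to the ordinary gauge bosons of the Standard Model. Minimal coupling gives interactions that are quadratic in the Higgs field, such as those listed in \cite{Lubo}. We showed that they do not define a renormalizable theory at any derivative order.

The missing interactions are obtained by the single replacement $D^2\to D^2+\Sigma$ of \eqref{main}. It introduces four couplings, or three in the four-derivative case, and the resulting theory is renormalizable to all orders. No smaller linear space of quartic couplings has this property. These two facts are our main result. In the four-derivative case, all the Higgs--gauge interactions are contained in \eqref{rational}.

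The proof rests on the Higgs field being a null combination of $N$ ordinary doublets. The same property removes the Yukawa couplings from the running of the gauge couplings, and keeps the CKM matrix from running. It also allows higher derivatives for the quarks and leptons, an extension proposed in \cite{Lubo}, with no further couplings.

Several questions remain. We have not studied the stability of the vacuum, and we do not claim that the model solves the hierarchy problem. We have not compared it with data either. Theorem \ref{T1} guarantees that the loop corrections to the Higgs decay rates and to the electroweak precision observables are ultraviolet finite once finitely many parameters are fixed. Their computation is the natural next step.

\appendix

\section{The One-Loop Counterterms}
\label{AppA}

We keep $\eta$ fixed along the flow. The kinetic counterterm $z_1nn^T$ is then removed by the redefinition $H\to(1+\frac12z_1E)H$, where
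\begin{equation}
E=\eta^{-1}nn^T,\qquad E^2=0,\qquad \tr E=0 .
\end{equation}
This redefinition leaves $\Phi$ unchanged, and the couplings so defined are those of Section \ref{s4}. We also put $\ms=\eta^{-1}\Ms$ and $\langle X\rangle=H^\dagger\eta XH$. Then $J_A=\langle\tau_A\rangle$ and $I_A=\langle E\tau_A\rangle$ for $A=0,\dots,3$, with $\tau_0=1$.

In the Landau gauge, the potential $V=\langle\ms\rangle+V_4$ runs according to \cite{MV,CW}
\begin{equation}
\beta_V=\tfrac12\tr\mathcal M_S^4+\tfrac32\tr\mathcal M_V^4-\tr(\mathcal M_F^\dagger\mathcal M_F)^2+\Big(\frac{\partial V}{\partial H}\,\gamma H+c.c.\Big),\qquad\gamma=-G+TE .
\label{master}
\end{equation}
Here $\mathcal M_S$, $\mathcal M_V$ and $\mathcal M_F$ are the field-dependent mass matrices of the real scalars, the vectors and the Weyl fermions. Scalar indices are raised with $\eta^{-1}$.

\subsection{The scalar loop}

Write $V_4=\frac12C_{pq}\langle X_p\rangle\langle X_q\rangle$, where the $X_p$ run over $\tau_A$ and $E\tau_A$. The mixed second derivative of $V$ is $U+C_{pq}X_pH\,H^\dagger\eta X_q$, with
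\begin{equation}
U=\ms+(aJ_0+cI_0)+(b\vec J+d\vec I\,)\cdot\vec\tau+E\,(cJ_0+2\lambda I_0+d\vec J\cdot\vec\tau).
\label{U}
\end{equation}
The unmixed ones are $C_{pq}X_pH\otimes X_qH$ and its conjugate. Squaring and taking the trace, we find
\begin{equation}
\tfrac12\tr\mathcal M_S^4=\tr U^2+2C_{pq}\langle X_pUX_q\rangle+\tfrac12C_{pq}C_{p'q'}\langle\{X_p,X_{p'}\}\rangle\langle\{X_q,X_{q'}\}\rangle .
\label{three}
\end{equation}

For the quartic terms we drop $\ms$, and all the matrices acting on the copy index then commute. The first term of \eqref{three} is $2N[(aJ_0+cI_0)^2+(b\vec J+d\vec I\,)^2]$. In the second, the map $X\mapsto C_{pq}X_pXX_q$ multiplies the singlet part of $U$ by $a+3b+2(c+3d)E$, and its triplet part by $a-b+2(c-d)E$. In the third, we use $\{\tau_A,\tau_B\}=2\delta_{AB}$ for $A,B\geq1$. The coefficients of the five operators are:
\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
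\begin{tabular}{c|c|c|c}
 & first term & second term & third term\\ \hline
$J_0^2$ & $2Na^2$ & $2a^2+6ab$ & $2a^2+6b^2$\\
$\vec J^{\,2}$ & $2Nb^2$ & $2ab-2b^2$ & $4ab$\\
$J_0I_0$ & $4Nac$ & $8ac+12(ad+bc)$ & $8ac+24bd$\\
$\vec J\cdot\vec I$ & $4Nbd$ & $4(ad+bc)-8bd$ & $8(ad+bc)$\\
$I_0^2$ & $2N(c^2+d^2)$ & $4(a+3b)\lambda+4c^2+16cd-4d^2$ & $8(a+b)\lambda+4c^2+8cd+12d^2$
\end{tabular}
\end{center}

\subsection{The vector and fermion loops}

The entries of $\mathcal M_V^2$ are $\frac12g^2J_0\delta_{AB}$ in the $SU(2)$ block, $\frac12gg'J_A$ in the mixed block and $\frac12g'^2J_0$ for the hypercharge. The fermion masses depend only on $\Phi$. Thus
\begin{equation}
\tfrac32\tr\mathcal M_V^4=\tfrac38(3g^4+g'^4)J_0^2+\tfrac34g^2g'^2\vec J^{\,2},\qquad
\tr(\mathcal M_F^\dagger\mathcal M_F)^2=2T_4I_0^2 .
\end{equation}
The anomalous dimension acts as $J_A\to-2GJ_A+2TI_A$ and $I_A\to-2GI_A$. Adding these contributions to the table gives \eqref{ba}--\eqref{bl}.

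There are two checks for $N=2$. First, $\beta_c+\beta_d$ and $\beta_\lambda$ depend on $c$ and $d$ only through $c+d$, as they must. Second, $\beta_a$ and $\beta_b$ agree with the two-Higgs-doublet beta functions \cite{Branco} at $\lambda_1=\lambda_2=a+b$, $\lambda_3=a-b$, $\lambda_4=2b$, with the other quartic and Yukawa couplings set to zero.

\subsection{The kinetic polynomial}

The terms of \eqref{master} that are linear in $\ms$ come from the first two terms of \eqref{three} and from $\gamma$. Using $\tr\ms=t_1$, $\tr(\ms E)=t_2$ and $E\ms E=t_2E$, we obtain
\begin{equation}
\beta_\ms=2(a+3b-G)\,\ms+4(at_1+ct_2)+(T+2c+6d)\{E,\ms\}+(4ct_1+12\lambda t_2)E .
\end{equation}
By \eqref{prop}, $1/K(s)=\tr(ER)$ with $R=(s-\ms)^{-1}$, so that $\delta K=-K^2\tr(ER\,\delta\ms\,R)$. We use $\ms R=sR-1$, $dR/ds=-R^2$ and the fact that $E$ has rank one. The variations $\delta\ms=\ms$, $1$, $\{E,\ms\}$ and $E$ then give $\delta K=K-sK'$, $-K'$, $-2s$ and $-1$, respectively. This proves \eqref{bK}.

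\section{The Mass Matrices}
\label{AppB}

In a neutral vacuum, $\Sigma$ is real and diagonal, and the field equations give $H_j=(-\Sigma)^j\Phi$. We can thus write
\begin{equation}
H_j=\Big(h_j^+,\ \frac{v_j+h_j+ip_j}{\sqrt2}\Big)^T,
\end{equation}
with a real vector $\mathbf v=(v_j)$ such that $\mathbf v^T\eta\mathbf v=v^2$ and $v_0=w$. Since $J_3=-J_0$ and $I_3=-I_0$ in the vacuum, the upper and lower entries of $\Sigma$ obey
\begin{equation}
\Sigma_+-\Sigma_0=-(bv^2+dw^2).
\end{equation}
The linear variations of the bilinears are
\begin{equation}
\begin{aligned}
\delta J_0=-\delta J_3&=\mathbf v^T\eta h,&\qquad \delta J_1-i\delta J_2&=\sqrt2\,\mathbf v^T\eta h^+,\\
\delta I_0=-\delta I_3&=wh_0,& \delta I_1-i\delta I_2&=\sqrt2\,wh_0^+ .
\end{aligned}
\end{equation}
With $U$ given by \eqref{U} in the vacuum, the quadratic part of the potential is
\begin{equation}
\begin{split}
\delta H^\dagger\eta U\delta H&+\frac{a+b}2(\mathbf v^T\eta h)^2+(c+d)\,wh_0\,\mathbf v^T\eta h+\lambda w^2h_0^2\\
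&+b\,|\mathbf v^T\eta h^+|^2+dw\,\big(\bar h_0^+\,\mathbf v^T\eta h^++c.c.\big).
\end{split}
\end{equation}

The fields $h$, $p$ and $h^+$ do not mix with one another, nor with the gauge bosons in the Landau gauge. In each sector, the squared masses are the eigenvalues of $\eta^{-1}$ times the mass matrix, and the Goldstone bosons add only zero eigenvalues. We take the traces, using $\tr E=0$ and $n^T\eta^{-1}n=0$:
\begin{align}
\sum m^2_{\rm odd}&=t_1+N\Sigma_0,\\
\sum m^2_{\rm even}&=t_1+N\Sigma_0+(a+b)v^2+2(c+d)w^2,\\
\sum m^2_{+}&=t_1+N\Sigma_++bv^2+2dw^2 .
\end{align}
The differences are \eqref{D1} and \eqref{D2}.

\end{document}
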